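# A short proof of Izumi's theorem on full paratangent spaces, with the optimal number of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izumi proved that a closed set has a full higher-order paratangent space at any point where well-placed interpolation nodes accumulate. His proof inverts a multivariate Vandermonde matrix and estimates the inverse row by row. We give a short, self-contained proof that uses a single normalised linear relation instead. We also determine the least number of points in the paratangent construction for which the theorem holds in dimension at least two.

## 1. The theorem

Fix $n,d\ge1$. Let $\mathcal P_j$ be the space of real polynomials on $\mathbb R^n$ of degree at most $j$, and put
$$N+1=\dim\mathcal P_d=\binom{n+d}{n},\qquad K=n\binom{n+d}{n+1}.$$
Write $\delta_a\in\mathcal P_d^*$ for evaluation at $a$. The Vandermonde matrix of $A=(a_0,\dots,a_N)$ is the square matrix $V(A)=(a_i^\alpha)$, with rows $0\le i\le N$ and columns $|\alpha|\le d$ ordered by degree.

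We recall the construction of Bierstone, Milman and Pawłucki [1], in the form used in [6, §3]. Let $X\subset\mathbb R^n$ be closed and let $M\ge0$ be an integer. Start with $E_0(a)=\mathbb R\delta_a$ for $a\in X$. Given $E_l$, call a sum $\eta_0+\dots+\eta_M$, with $a_i\in X$ and $\eta_i\in E_l(a_i)$, *controlled* if
$$|a_i-a_0|^{d-|\alpha|}\,\bigl|\eta_i\bigl((x-a_i)^\alpha\bigr)\bigr|\le1\qquad(0\le i\le M,\ |\alpha|\le d).$$
Let $E_{l+1}(\xi)$ be the span of all limits of controlled sums whose points $a_i$ tend to $\xi$. These spaces increase with $l$. Their union is the *paratangent space* $\tau^d_{M,\xi}(X)\subset\mathcal P_d^*$.

At the first step only $\alpha=0$ matters:
$$\sum_i\lambda_i\delta_{a_i}\ \text{ is controlled if }\ |a_i-a_0|^d\,|\lambda_i|\le1\ \text{ for all }i.\tag{1}$$

The main theorem of [6] is the following.

**Theorem 1** (Izumi [6, Theorem 4.1]). *Let $X\subset\mathbb R^n$ be closed, let $A_k=(a_0^k,\dots,a_N^k)\in X^{N+1}$, and let $c>0$ and $r_k>0$. Suppose that*
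$$a_0^k\to\xi,\qquad |a_i^k-a_0^k|\le r_k\to0,\qquad|\det V(A_k)|\ge c\,r_k^K.$$
*Then $\tau^d_{N,\xi}(X)=\mathcal P_d^*$.*

### Previous work

Bierstone, Milman and Pawłucki [1] introduced these spaces to study Whitney's extension problem, and proved that they are full for closures of open sets. Izumi replaced open sets by finite configurations, which allowed him to treat self-similar sets. His is the only proof of Theorem 1 that I know of in the literature.

Fefferman [5] later solved Whitney's problem, and [2] shows that his solution is equivalent to a variant of the conjecture made in [1]. We use none of these results.

### What is new

The main contribution is the proof of Theorem 1 in §2. It needs only the definition above, elementary linear algebra and the Bolzano–Weierstrass theorem.

As a supplement, §3 reduces the number of points in a controlled sum from $\dim\mathcal P_d$ to $\dim\mathcal P_{d-1}+1$, and shows that this is optimal. I have not found this statement in the literature.

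**Theorem 2.** *Let $m=\dim\mathcal P_{d-1}$.*

*(a) Under the hypotheses of Theorem 1, $\tau^d_{M,\xi}(X)=\mathcal P_d^*$ for every $M\ge m$.*

*(b) If $n\ge2$, there is a compact set $X$ satisfying those hypotheses at $\xi=0$ such that $\tau^d_{M,0}(X)\ne\mathcal P_d^*$ for every $M<m$.*

Rescaling nodes to unit size is standard in finite element theory (see [4]), and normalising before taking a limit is a standard compactness device. The use of lowest-order terms in Theorem 2(a) is in the spirit of de Boor and Ron [3]. The last step in the proof of Theorem 2(b) adapts the computation in [1, Lemma 4.8].

## 2. Proof of Theorem 1

**Step 1: rescale.** First note that $\sum_{|\alpha|\le d}|\alpha|=K$. Indeed, the numbers $\alpha_1,\dots,\alpha_n,d-|\alpha|$ play symmetric roles and add up to $d$. So each has mean $d/(n+1)$, and the sum is $\frac{nd}{n+1}\binom{n+d}{n}=K$.

Write $a_i^k=a_0^k+r_kb_i^k$ with $|b_i^k|\le1$, and let $B_k=(b_0^k,\dots,b_N^k)$. Since $(a+rx)^\alpha$ equals $r^{|\alpha|}x^\alpha$ plus terms of lower degree, column operations give
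$$\det V(A_k)=r_k^K\det V(B_k).\tag{2}$$
Thus $|\det V(B_k)|\ge c$. After passing to a subsequence,
$$B_k\to B=(b_0,\dots,b_N),\qquad\det V(B)\ne0.\tag{3}$$

**Step 2: take one linear relation.** Let $\eta\in\mathcal P_d^*$. Any $N+2$ elements of $\mathcal P_d^*$ are linearly dependent, so there are unit vectors $(t_k,\mu^k)\in\mathbb R\times\mathbb R^{N+1}$ with
$$t_k\,\eta=r_k^{-d}\sum_{i=0}^N\mu_i^k\,\delta_{a_i^k}.\tag{4}$$
Pass to a subsequence along which $(t_k,\mu^k)$ tends to a unit vector $(t,\mu)$. The right side of (4) is controlled, by (1). Hence $t\eta\in E_1(\xi)$, and it remains to show that $t\neq0$.

Applying (4) to the polynomial $r_k^{d-|\alpha|}(x-a_0^k)^\alpha$ gives
$$t_k\,r_k^{d-|\alpha|}\,\eta\bigl((x-a_0^k)^\alpha\bigr)=\sum_{i=0}^N\mu_i^k\,(b_i^k)^\alpha\qquad(|\alpha|\le d).$$
If $t=0$, the left side tends to $0$, so $\mu V(B)=0$. Then $\mu=0$ by (3), which is impossible because $(t,\mu)$ is a unit vector. Therefore $\eta\in E_1(\xi)\subset\tau^d_{N,\xi}(X)$. ∎

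### Comparison with the original proof

Izumi first establishes a chain of binomial identities and the transformation rules for $\det V$, the latter through generators of $GL(n,\mathbb R)$ [6, Lemma 2.2 and Proposition 2.3]. Step 1 replaces these preliminaries. His proof then has four stages:

1. It uses Taylor's formula and the inverse Vandermonde matrix to express the derivatives of $\delta_{a_0^k}$ through point evaluations.
2. It computes the degree of homogeneity of every cofactor.
3. It bounds each row of the inverse matrix in order to verify the control condition.
4. It passes to the limit in the derivative functionals.

In our proof the normalisation of (4) makes the control condition automatic. What remains is the qualitative fact $t\ne0$, which follows from the independence of the rows of one fixed matrix. No derivative functionals, cofactors or bounds on inverse matrices are needed.

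## 3. The optimal number of points

This section is not needed for Theorem 1.

**Proof of Theorem 2(a).** Keep the notation of Step 1. It suffices to find, for each nonzero $P\in\mathcal P_d$, some $\eta\in E_1(\xi)$ with $\eta(P)\ne0$.

Let $H$ be the lowest nonzero homogeneous part of $P(\xi+x)$, and let $j$ be its degree. The space $W=\mathcal P_{j-1}\oplus\mathbb RH$, where $\mathcal P_{-1}=0$, has dimension at most $m+1$. By (3) the evaluations at the $b_i$ span $W^*$. Choose an index set $I$ for which they form a basis. For large $k$, the evaluations at $b_i^k$, $i\in I$, also form a basis of $W^*$.

Let $(\mu_i^k)_{i\in I}$ be the coordinates, in this last basis, of the functional on $W$ that vanishes on $\mathcal P_{j-1}$ and equals $1$ at $H$. They converge to numbers $\mu_i$ with $\sum_{i\in I}\mu_iH(b_i)=1$. Put
$$\eta^k=r_k^{-j}\sum_{i\in I}\mu_i^k\,\delta_{a_i^k}\in\mathcal P_d^*.$$
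Then
$$\eta^k\bigl((x-a_0^k)^\alpha\bigr)=r_k^{|\alpha|-j}\sum_{i\in I}\mu_i^k\,(b_i^k)^\alpha .$$
This is $0$ for $|\alpha|<j$, tends to $\sum_{i\in I}\mu_ib_i^\alpha$ for $|\alpha|=j$, and tends to $0$ for $|\alpha|>j$. The bases $(x-a_0^k)^\alpha$ of $\mathcal P_d$ converge to the basis $(x-\xi)^\alpha$. Hence $\eta^k$ converges to some $\eta$, and
$$\eta(P)=\sum_{i\in I}\mu_iH(b_i)=1.$$

The sum $\eta^k$ involves at most $m+1\le M+1$ points. They lie within $2r_k$ of one another, and the coefficients are $O(r_k^{-d})$. Pad the sum with zero terms at one of these points. By (1), $\varepsilon\eta^k$ is then controlled for some fixed $\varepsilon>0$. Thus $\eta\in E_1(\xi)$. ∎

**Proof of Theorem 2(b).**

*The set.* Choose $B=(b_0,\dots,b_N)$ so that $\det V(B)\ne0$ and so that interpolation from $\mathcal P_{d-1}$ is uniquely solvable on any $m$ of its points. This is possible because it only asks that finitely many nonzero polynomials in the coordinates of $B$ do not vanish. After a translation and a dilation, we may assume $b_0=0$ and $|b_i|\le1$.

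Let $e_1$ be the first coordinate vector, and put
$$s_k=10^{-k},\qquad r_k=s_k^2,\qquad A_k=s_ke_1+r_kB,\qquad X=\{0\}\cup\bigcup_{k\ge1}A_k.$$
By (2), the hypotheses of Theorem 1 hold at $\xi=0$.

*Claim.* For every $S\subset X$ with at most $m$ points there is $F\in C^\infty(\mathbb R^n)$ that vanishes on $S$, equals $x_n^d$ near $0$, and has derivatives of order $d+1$ bounded independently of $S$.

Fix a smooth function $\chi$ with $\chi(y)=1$ for $|y|\le1/10$ and $\chi(y)=0$ for $|y|\ge1/2$. For each $k$ such that $S$ meets $A_k$, choose $m$ points of $B$ that include those corresponding to $S\cap A_k$. Let $Q_k\in\mathcal P_{d-1}$ interpolate $x_n^d$ at these $m$ points. Only finitely many polynomials can arise in this way. With $y=(x-s_ke_1)/s_k$, define
$$g_k(x)=\chi(y)\,r_k^d\,Q_k\Bigl(\frac{x-s_ke_1}{r_k}\Bigr)=s_k^{d+1}\,\chi(y)\,\bigl[s_k^{d-1}Q_k(y/s_k)\bigr].$$
The bracket is a polynomial in $y$ with uniformly bounded coefficients. So the $x$-derivatives of $g_k$ of order $d+1$ are uniformly bounded.

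The supports of the $g_k$ are disjoint and avoid $0$. Since $n\ge2$, the last coordinate of $e_1$ is $0$, so $g_k=x_n^d$ on $S\cap A_k$. The function $F=x_n^d-\sum g_k$, in which the sum is finite, proves the claim.

*Induction.* Let $M<m$. Every $a\in X\setminus\{0\}$ is isolated, so $E_l(a)=\mathbb R\delta_a$ for all $l$. We show by induction on $l$ that $E_l(0)$ annihilates $x_n^d$. This is clear for $l=0$.

Assume it for $l$, and let $\eta=\sum\eta_i$ be a controlled sum with $\eta_i\in E_l(a_i)$. Take $F$ from the claim for $S=\{a_0,\dots,a_M\}$, and let $T_a$ be its Taylor polynomial of degree $d$ at $a$. Then $\eta_i(T_{a_i})=0$ for every $i$. For $a_i\ne0$ this holds because $F(a_i)=0$. For $a_i=0$ it is the induction hypothesis, since $T_0=x_n^d$.

By Taylor's theorem,
$$T_a-T_{a'}=\sum_{|\alpha|\le d}c_\alpha(x-a')^\alpha,\qquad|c_\alpha|\le C|a-a'|^{d+1-|\alpha|}.\tag{5}$$
Here and below the constants are independent of $S$ and $\eta$. Together with the control condition, (5) gives
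$$|\eta(T_{a_0})|=\Bigl|\sum_i\eta_i(T_{a_0}-T_{a_i})\Bigr|\le C'\max_i|a_i-a_0|.$$
Taking $a'=0$ in (5) also gives $\|T_{a_0}-x_n^d\|\le C'|a_0|$, for a fixed norm on $\mathcal P_d$. Therefore
$$|\eta(x_n^d)|\le C''(1+\|\eta\|)\max_i|a_i|.$$
So every limit of controlled sums whose points tend to $0$ annihilates $x_n^d$. This completes the induction and shows that $\tau^d_{M,0}(X)\ne\mathcal P_d^*$. ∎

## 4. The other two theorems of Izumi's paper

For completeness we derive these as well.

### Self-similar sets

The case $M=N$ of the following is [6, Theorem 5.2].

**Corollary 3.** *Let $X=\varphi_1(X)\cup\dots\cup\varphi_q(X)$ be compact, where the $\varphi_j$ are contracting similarities. Suppose that no nonzero element of $\mathcal P_d$ vanishes on $X$. Then $\tau^d_{M,\xi}(X)=\mathcal P_d^*$ for all $\xi\in X$ and all $M\ge m$.*

*Proof.* The $\delta_a$ with $a\in X$ span $\mathcal P_d^*$, so some $A=(a_0,\dots,a_N)\in X^{N+1}$ has $\det V(A)\ne0$. Given $\xi\in X$, choose a composition $\psi_k$ of $k$ of the maps with $\xi\in\psi_k(X)$. Put $A_k=\psi_k(A)$ and $r_k=\operatorname{diam}\psi_k(X)$. Then $r_k\to0$ and $a_0^k\to\xi$.

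The rescaled configuration is $B_k=O_k(A-a_0)/\operatorname{diam}X$, with $O_k$ orthogonal. Along a subsequence it converges to a similar copy of $A$, on which no nonzero element of $\mathcal P_d$ vanishes. So (3) holds. This is the only consequence of the determinant hypothesis used in Step 2 and in the proof of Theorem 2(a). ∎

This argument treats every point directly. It needs neither the density of fixed points nor the closedness of the paratangent bundle, both of which are used in [6].

### Flatness

In Theorem 1, replace the determinant hypothesis by $|\det V(A_k)|\ge c\,r_k^e$. By (2), necessarily $e\ge K$. Let $f$ be of class $C^d$ near $\xi$, let $0<p\le d$, and put
$$S_k=r_k^{-p}\max_{A_k}|f|,\qquad\sigma=p+K-e\le d.$$
Izumi's flatness theorem [6, Theorem 6.2] is contained in the following statement:

*We have $\partial^\alpha f(\xi)=0$ if $|\alpha|\le\sigma$ and $S_k\to0$, and also if $|\alpha|<\sigma$ and $S_k$ is bounded.*

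Here we simply give his argument in rescaled coordinates. By Taylor's theorem, $V(B_k)$ maps the vector $\bigl(r_k^{|\alpha|}\partial^\alpha f(a_0^k)/\alpha!\bigr)_\alpha$ to $\bigl(f(a_i^k)+o(r_k^d)\bigr)_i$. The entries of $V(B_k)$ are bounded by $1$, and $|\det V(B_k)|\ge c\,r_k^{e-K}$ by (2). Cramer's rule gives
$$|\partial^\alpha f(a_0^k)|\le C\,r_k^{\sigma-|\alpha|}\bigl(S_k+o(1)\bigr).$$
Letting $k\to\infty$ proves both assertions.
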